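\documentclass[letterpaper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[noend]{algorithmic}
\usepackage{algorithm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{itheorem}{Informal Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\DeclareMathOperator*{\E}{\mathbb{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\epsilon}{\varepsilon}

\title{\bf Approximating Submodular Functions\\ without Decomposition or Concentration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

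\begin{abstract}
Gupta, Hardt, Roth and Ullman proved that a submodular function
$f\colon 2^{[d]}\to[0,1]$ can be learned from noisy values, to within $\alpha$
on all but a $\beta$ fraction of any product distribution, in time
$d^{O(\log(1/\beta)/\alpha^2)}$. They cut $f$ into Lipschitz pieces and apply
a concentration inequality for self-bounding functions to each piece. Is either
step needed? We give a short, self-contained proof that uses neither.
\begin{enumerate}
\item Replace $f(S)$ by the expected \emph{minimum} of $f$ on a random subcube
through~$S$. This changes every value only slightly, and the new function has
an exponentially small Fourier tail under every product distribution.
\item A perceptron over low-degree polynomials therefore learns $f$. It runs in
time $d^{O(\log(1/\alpha\beta)/\alpha)}$, looks only at random points, and
tolerates an error of $\alpha/4$ in each value.
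\end{enumerate}
The differentially private release of Boolean conjunctions follows, with the
improved exponent.
\end{abstract}

\section{Introduction}

A data set of records in $\{0,1\}^d$ determines $2^d$ monotone disjunction
queries: for each set $S$ of attributes, what fraction of the records have at
least one attribute in $S$? The answer is a submodular function of $S$.
Differential privacy lets a curator read a limited number of its values, each
with some noise. An algorithm that learns submodular functions from few noisy
values thus yields a private summary of the disjunctions and, by negation, of
the conjunctions.

This is the approach of Gupta, Hardt, Roth and Ullman~\cite{GHRU11}. Their main
algorithmic theorem concerns an arbitrary submodular
$f\colon2^{[d]}\to[0,1]$, monotone or not, and an arbitrary product
distribution. From value queries of tolerance $\alpha^2/(72\log(2/\beta))$, and
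in time $d^{O(\log(2/\beta)/\alpha^2)}$, it produces a function that is within
$\alpha$ of $f$ on a $1-\beta$ fraction of the inputs. (We write
$\log(2/\beta)$, as their algorithm does, so that the bound makes sense for
$\beta$ near~$1$.)

Their proof partitions the cube greedily into regions where the marginal values
of $f$ are bounded above, adapts the partition to noisy answers, and partitions
each region again to bound the marginal values below. It then invokes a
concentration inequality that rests on the entropy method. We replace all of
this by three short lemmas, whose proofs need only the definition of
submodularity, the Cauchy--Schwarz inequality and orthogonality.

\subsection{Overview of our results}

The following is proved in Section~\ref{sec:submodular}.

\begin{itheorem}[Approximating submodular functions]
Under any product distribution, a submodular $f\colon2^{[d]}\to[0,1]$ can be
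approximated to within $\alpha$ on a $1-\beta$ fraction of the inputs in time
$d^{O(\alpha^{-1}\log(2/\alpha\beta))}$. It suffices to see $f$ at independent
random points, with error at most $\alpha/4$.
\end{itheorem}

Since $\ln(1/\alpha)\le1/\alpha$, we have
$\alpha^{-1}\log(2/\alpha\beta)=O(\alpha^{-2}\log(2/\beta))$. Our demands on
the oracle are also weaker, so this contains the theorem of~\cite{GHRU11} for
all $\alpha$ and $\beta$. Section~\ref{sec:privacy} derives the application to
privacy, and also treats conjunctions of a fixed width.

\begin{itheorem}[Private release of conjunctions]
Under any product distribution on queries, a $1-\beta$ fraction of the monotone
conjunctions can be released to within $\alpha$, with $\epsilon$-differential
privacy, in time $d^{O(\alpha^{-1}\log(2/\alpha\beta))}$. A data set of size
$d^{O(\alpha^{-1}\log(2/\alpha\beta))}/\epsilon$ is enough.
\end{itheorem}

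The other result of~\cite{GHRU11}, which relates query release to agnostic
learning with statistical queries, is independent of these, and we do not
revisit it.

\paragraph{Our techniques.}
Let $B$ be a random set containing each coordinate with probability $1/m$. The
usual way to smooth $f$ is to resample the coordinates in $B$. This cannot
lower a value of $f$ by much, but it can raise one a great deal. For instance,
if $f$ is the OR of $\ell\gg m$ uniform bits, resampling moves $f(\emptyset)$
from $0$ to almost $1$. One must then show that such points are rare, which is
again a question of concentration.

We instead let an adversary set the coordinates in $B$ so as to
\emph{minimize}~$f$. No value can now rise. Submodularity shows that, in
expectation over $B$, no value falls by more than $2/m$. So the smoothed
function is close to $f$ \emph{everywhere}, and there are no exceptional points
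to count. The minimum does not depend on the coordinates in $B$, and that alone
forces exponential decay of the Fourier tail. The failure probability $\beta$
enters only when we truncate this tail, which is why its cost is logarithmic.
The smoothed function appears only in the analysis, and the algorithm never
minimizes anything.

\subsection{Related Work}

\paragraph{Decomposition and concentration.}
The proof in~\cite{GHRU11} follows Balcan and Harvey~\cite{BH11} in using
concentration, which it takes from~\cite{BLM00,BLM09,Von10}. Feldman, Kothari
and Vondr\'ak~\cite{FKV13} recast the decomposition as a decision tree of low
rank. With the same concentration inequality at the leaves, this is the
simplest earlier route we know to the exponent $\log(2/\beta)/\alpha^2$.

\paragraph{Polynomial approximation.}
Cheraghchi, Klivans, Kothari and Lee~\cite{CKKL12} showed that resampling
cannot lower a submodular function by much at any point, and deduced an $L_2$
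approximation by low-degree polynomials. The work closest to ours is that of
Feldman, Kothari and Vondr\'ak~\cite{FKV17}. They smooth by resampling and then
truncate, obtaining $L_1$ error $\alpha$ with degree
$O(\alpha^{-1}\log(1/\alpha))$ under the uniform distribution. We borrow this
plan of smoothing and truncating. Both proofs are short, but they bound an
average error. Markov's inequality turns them into exponents polynomial in
$1/\beta$, so they do not recover the theorem of~\cite{GHRU11}. See
\cite{FV15,FV16} for finer results under the uniform distribution, and
\cite{CKKL12,HRS12,FK14} for faster release algorithms tailored to
conjunctions.

\paragraph{Sources of the ingredients.}
Lemma~\ref{lem:blocks} bounds a one-sided form of block
sensitivity~\cite{Nis91}. For blocks of size one it is the self-bounding
inequality of~\cite{Von10}. Viewing a sparse random set as one block of a
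random partition is a device from Peres~\cite{Per04}. Lovett, Wu and
Zhang~\cite{LWZ20} combine the maximum of a Boolean function on a random
subcube with Cauchy--Schwarz in order to compress decision lists. Learning by
low-degree polynomials goes back to~\cite{LMN93}. Our perceptron is stochastic
gradient descent on Vapnik's insensitive loss~\cite{Vap95}, with the standard
analysis~\cite{Zin03}. The step that we have not found in earlier work is
Lemma~\ref{lem:smooth}.

\section{Preliminaries}

Throughout, $U=[d]$ with $d\ge2$, and $\alpha,\beta,\delta\in(0,1]$. Running
time counts arithmetic operations.

\paragraph{Submodularity and tolerant queries.}
A function $f\colon2^U\to\mathbb R$ is \emph{submodular} if
$f(X\cup Y)+f(X\cap Y)\le f(X)+f(Y)$ for all $X,Y\subseteq U$. An oracle of
\emph{tolerance} $\tau$ answers a query $S$ with a number within $\tau$ of
$f(S)$. Its errors may be adversarial and may depend on earlier queries.

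\begin{definition}
The \emph{error} of $h$ under a distribution $\cD$ is
$\operatorname{err}(h)=\Pr_{S\sim\cD}\{|f(S)-h(S)|>\alpha\}$. We call $h$ an
\emph{$(\alpha,\beta)$-approximation} of $f$ if
$\operatorname{err}(h)\le\beta$.
\end{definition}

\paragraph{Polynomials.}
Let $\cP_k$ be the span of the monomials $S\mapsto\one[A\subseteq S]$ with
$|A|\le k$. Its dimension is at most $(d+1)^k$. Norms and distances between
functions are taken in $L_2(\cD)$.

Suppose $\cD$ is a product distribution, which includes each $i$ independently
with a given probability $p_i$. We may assume $0<p_i<1$, because fixing the
other coordinates preserves submodularity. The functions
\[
\chi_A(S)=\prod_{i\in A}\frac{\one[i\in S]-p_i}{\sqrt{p_i(1-p_i)}}\,,
\qquad A\subseteq U,
\]
then form an orthonormal basis, and those with $|A|\le k$ span $\cP_k$. Write
$\hat g(A)=\E[g\chi_A]$. If $g$ does not depend on some coordinate in $A$, then
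$\hat g(A)=0$ by independence.

\paragraph{Differential privacy.}
A randomized algorithm is \emph{$\epsilon$-differentially private} if changing
one record of its input $D\in X^n$ changes the probability of any set of
outputs by a factor of at most $e^\epsilon$. A \emph{counting query} asks for
the average over $D$ of a function $X\to[0,1]$. Answering $M$ counting queries
with independent Laplace noise of scale $M/(\epsilon n)$ is
$\epsilon$-differentially private~\cite{DMNS06}.

\section{Approximating Submodular Functions}
\label{sec:submodular}

We first show that $f$ is uniformly close to a function that is very nearly a
low-degree polynomial. We then give an algorithm that learns any $f$ with this
property.

\subsection{Smoothing by Minimization}

The first lemma is the only place in this section where submodularity is used.

\begin{lemma}[Disjoint blocks]\label{lem:blocks}
Let $f\colon2^U\to[0,1]$ be submodular, let $S\subseteq U$, and let
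$R_1,\dots,R_m\subseteq U$ be pairwise disjoint. Then
\[
\sum_{j=1}^m\bigl(f(S)-f(S\sd R_j)\bigr)\le2\,.
\]
\end{lemma}

\begin{proof}
Put $a(R)=f(S)-f(S\cup R)$ and $b(R)=f(S)-f(S\setminus R)$. Submodularity for
the pair $S$, $S\sd R$ says that $f(S)-f(S\sd R)\le a(R)+b(R)$. For disjoint
$R$ and $R'$, the pair $S\cup R$, $S\cup R'$ gives
$a(R)+a(R')\le a(R\cup R')$, and the pair $S\setminus R$, $S\setminus R'$ gives
the same for $b$. So the sum is at most
$a(\bigcup_jR_j)+b(\bigcup_jR_j)\le2$.
\end{proof}

Fix an integer $m\ge1$, and let $B$ contain each element of $U$ independently
with probability $1/m$. Define
\[
f_B(S)=\min_{R\subseteq B}f(S\sd R)\,,\qquad g(S)=\E_B f_B(S)\,.
\]
Both functions take values in $[0,1]$, and $f_B$ does not depend on the
coordinates in $B$.

\begin{lemma}[Smoothing]\label{lem:smooth}
For every submodular $f\colon2^U\to[0,1]$, the function $g$ has the following
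properties.
\begin{enumerate}
\item \emph{(Closeness)} $f(S)-2/m\le g(S)\le f(S)$ for every $S\subseteq U$.
\item \emph{(Decay)} $\dist(g,\cP_k)^2\le e^{-k/m}$ for every $k$ and every
product distribution.
\end{enumerate}
\end{lemma}

\begin{proof}
Taking $R=\emptyset$ shows that $g\le f$. Now assign each element of $U$
independently and uniformly to one of $m$ blocks $B_1,\dots,B_m$.
Lemma~\ref{lem:blocks}, applied to the minimizers $R_j\subseteq B_j$, gives
$\sum_j(f(S)-f_{B_j}(S))\le2$. Each $B_j$ is distributed as $B$, so taking
expectations yields $m\,(f(S)-g(S))\le2$.

For the second item, note that $\hat f_B(A)=0$ unless $A\cap B=\emptyset$, an
event of probability $(1-1/m)^{|A|}$. By Cauchy--Schwarz,
\[
\hat g(A)^2=\Bigl(\E_B\bigl[\one[A\cap B=\emptyset]\,\hat f_B(A)\bigr]\Bigr)^2
\le e^{-|A|/m}\,\E_B\bigl[\hat f_B(A)^2\bigr]\,.
\]
Sum over $|A|>k$ and use $\sum_A\hat f_B(A)^2=\|f_B\|^2\le1$.
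\end{proof}

\subsection{Learning from Tolerant Queries}

The algorithm keeps a polynomial and corrects it whenever it is clearly wrong
at a random point.

\begin{algorithm}[ht]
\caption{Approximating a function from tolerant queries}\label{alg:learn}
\textbf{Input:} An oracle for $f\colon2^U\to[0,1]$ of tolerance $\alpha/4$, a
distribution $\cD$, a degree $k$, and $\xi>0$.
\begin{algorithmic}
\STATE \textbf{Let} $\Phi=(\phi_1,\dots,\phi_N)$ be an orthonormal basis of
$\cP_k$ under $\cD$.
\STATE \textbf{Let} $\eta=\xi/N$, $T=\lceil N/\xi^2\rceil$ and
$u_1=0\in\mathbb R^N$.
\FOR{$t=1,\dots,T$}
\STATE \textbf{Let} $h_t$ be the polynomial
$S\mapsto\langle u_t,\Phi(S)\rangle$.
\STATE \textbf{Draw} $S_t\sim\cD$, and let $y_t$ be the oracle's answer on
$S_t$.
\STATE \textbf{Let} $\sigma_t=\operatorname{sign}(y_t-h_t(S_t))$ if
$|y_t-h_t(S_t)|>3\alpha/4$, and $\sigma_t=0$ otherwise.
\STATE \textbf{Update} $u_{t+1}=u_t+\eta\,\sigma_t\Phi(S_t)$.
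\ENDFOR
\end{algorithmic}
\textbf{Output:} $h=h_t$ for a uniformly random $t\in[T]$, with its values
clipped to $[0,1]$.
\end{algorithm}

\begin{lemma}[Learning]\label{lem:learn}
Let $\cD$ be any distribution. Suppose that some $g\colon2^U\to[0,1]$ satisfies
$|f-g|\le\alpha/4$ on the support of $\cD$ and $\dist(g,\cP_k)\le\xi$. Then the
output of Algorithm~\ref{alg:learn} has
$\E[\operatorname{err}(h)]\le8\xi/\alpha$.
\end{lemma}

\begin{proof}
Let $q=\langle v,\Phi\rangle$ be the orthogonal projection of $g$ on $\cP_k$.
Then $\|v\|\le1$ and $\E|g-q|\le\xi$. Put $e_t=\Pr\{\sigma_t\ne0\}$. An error
larger than $\alpha$ at $S_t$ forces $\sigma_t\ne0$, and $S_t$ is independent
of $h_t$. Hence $\E[\operatorname{err}(h_t)]\le e_t$.

Since $|y_t-g(S_t)|\le\alpha/2$, the definition of $\sigma_t$ gives
$\sigma_t\,(g-h_t)(S_t)\ge\frac\alpha4|\sigma_t|$. Replacing $g$ by $q$ and
taking expectations,
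\[
\E\bigl[\sigma_t\langle v-u_t,\Phi(S_t)\rangle\bigr]
=\E\bigl[\sigma_t\,(q-h_t)(S_t)\bigr]\ge\tfrac\alpha4e_t-\xi\,.
\]
Orthonormality gives $\E\|\Phi(S_t)\|^2=N$. Expanding the square, we find
\[
\E\|v-u_{t+1}\|^2\le\E\|v-u_t\|^2-2\eta\bigl(\tfrac\alpha4e_t-\xi\bigr)
+\eta^2N\,.
\]
The squared distance starts at $\|v\|^2\le1$ and is never negative, so summing
over $t$ yields
\[
\frac\alpha4\cdot\frac1T\sum_{t=1}^Te_t
\le\xi+\frac1{2\eta T}+\frac{\eta N}2\le2\xi\,.
\]
Clipping to $[0,1]$ cannot increase the error.
\end{proof}

\begin{theorem}\label{thm:main}
There is an algorithm that, for any submodular $f\colon2^U\to[0,1]$ and any
given product distribution $\cD$, outputs an $(\alpha,\beta)$-approximation
$h\colon2^U\to[0,1]$ of $f$ with probability at least $1-\delta$. It makes
queries of tolerance $\alpha/4$ at independent samples from $\cD$. Its running
time, and the time to evaluate $h$, are
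\[
d^{O(\alpha^{-1}\log(2/\alpha\beta))}\cdot\log(2/\delta)\,.
\]
\end{theorem}

\begin{proof}
Put $\xi=\alpha\beta/320$, $m=\lceil8/\alpha\rceil$ and
$k=\lceil2m\ln(1/\xi)\rceil$. By Lemma~\ref{lem:smooth}, the hypothesis of
Lemma~\ref{lem:learn} holds. So Algorithm~\ref{alg:learn}, run with the basis
$(\chi_A)_{|A|\le k}$, has expected error at most $\beta/40$. By Markov's
inequality the run is \emph{good}, meaning that its error is at most $\beta/4$,
with probability at least $9/10$. It takes time $d^{O(k)}$, because
$N\le(d+1)^k$ and $1/\xi^2\le e^k$. This proves the theorem for
$\delta\ge1/10$.

For smaller $\delta$, take the pointwise median of an odd number
$r=O(\log(2/\delta))$ of runs. Each run is good with probability at least
$9/10$ given the earlier ones. By the Chernoff bound, at least $3r/4$ runs are
good with probability at least $1-\delta$. In that case, the median can err at
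$S$ only if at least $r/4$ good runs do. The expected number of good runs that
err at $S\sim\cD$ is at most $r\beta/4$, so the median has error at most
$\beta$.
\end{proof}

\begin{remark}
The proof applies to every $f\colon2^U\to[0,1]$ that satisfies the conclusion
of Lemma~\ref{lem:blocks}. This includes maxima of nonnegative additive
functions (XOS functions). Indeed, if the additive function $c$ attains the
maximum at $S$, then $f(S)-f(S\sd R)\le c(S\cap R)$.
\end{remark}

\section{Applications to privacy-preserving query release}
\label{sec:privacy}

The passage from tolerant queries to privacy is the one used
in~\cite{GHRU11}.

\begin{corollary}\label{cor:release}
Let $\cD$ be a product distribution on $2^U$, and put
$\kappa=\alpha^{-1}\log(2/\alpha\beta)$. There is an $\epsilon$-differentially
private algorithm, running in time $d^{O(\kappa)}\log(2/\delta)$, with the
following guarantee. On a data set of
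$n\ge d^{O(\kappa)}\log^2(2/\delta)/\epsilon$ records from $\{0,1\}^d$, it
outputs with probability at least $1-\delta$ an $(\alpha,\beta)$-approximation
of the answers to the monotone disjunctions. The same holds for the monotone
conjunctions.
\end{corollary}

\begin{proof}
View each record as a set $x\subseteq U$. The function
$S\mapsto\one[S\cap x\ne\emptyset]$ is monotone and submodular. Hence so is its
average $f$ over the records, and each value of $f$ is a counting query.

Run the algorithm of Theorem~\ref{thm:main} with failure probability
$\delta/2$, and answer its $M$ queries with Laplace noise of scale
$M/(\epsilon n)$. This is $\epsilon$-differentially private. Some noise term
exceeds $\alpha/4$ in absolute value with probability at most
$Me^{-\alpha\epsilon n/4M}$, which is at most $\delta/2$ once
$n\ge4M\ln(2M/\delta)/(\alpha\epsilon)$. Outside this event the run agrees with
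one whose noise is truncated to $[-\alpha/4,\alpha/4]$, and the theorem applies
to that run. For conjunctions, complement each record and output $1-h$.
\end{proof}

\paragraph{Extension to width $w$.}
The paper~\cite{GHRU11} also discusses uniformly random queries of a fixed
width. These do not form a product distribution, but Lemma~\ref{lem:learn} does
not require one.

\begin{proposition}\label{prop:width}
For monotone submodular $f$ and any $w\in[d]$, Theorem~\ref{thm:main} also holds
for the uniform distribution on sets of size $w$, with $O(\alpha^{-2})$ added
to the exponent. Hence so does Corollary~\ref{cor:release}.
\end{proposition}

\begin{proof}
The inner products of monomials under this distribution are explicit, so
Gram--Schmidt gives an orthonormal basis of $\cP_k$ in time $d^{O(k)}$. It
remains to check the hypothesis of Lemma~\ref{lem:learn} with
$\xi=\alpha\beta/320$. If $w\le(32/\alpha)^2$, take $g=f$ and $k=w$, since
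$\cP_w$ contains every function on the sets of size $w$.

Otherwise, let $\cD_0$ be the product distribution with all
$p_i=(w-2\sqrt w)/d$. Put $m=\lceil16/\alpha\rceil$ and
$k=\lceil2m\ln(2/\xi)\rceil$. Let $g_0$ be the function of
Lemma~\ref{lem:smooth}, and let $q_0$ be its projection on $\cP_k$ under
$\cD_0$. Let $S'$ be drawn from $\cD_0$ conditioned on
$w-4\sqrt w\le|S'|\le w$. By Chebyshev's inequality this event has probability
at least $3/4$. We can generate $S'$ by drawing a uniform set $S$ of size $w$,
drawing the size $|S'|$ independently, and taking a uniform subset of $S$ of
that size. Define
\[
g(S)=\E[g_0(S')\mid S]\,,\qquad q(S)=\E[q_0(S')\mid S]\,.
\]
This averaging multiplies each monomial by a constant, so $q\in\cP_k$. By
Jensen's inequality, $\E(g-q)^2\le\frac43e^{-k/m}\le\xi^2$.

For closeness we use a standard sampling argument (see~\cite{FMV11}). Given
$S$, each of its elements lies in $S'$ with the same probability
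$\theta\ge1-4/\sqrt w\ge1-\alpha/8$. Adding the elements of $S'$ in increasing
order, submodularity gives
\[
f(S')\ge f(\emptyset)+\sum_{i\in S'}\bigl(f(S\cap[i])-f(S\cap[i-1])\bigr)\,.
\]
Therefore $\E[f(S')\mid S]\ge\theta f(S)\ge f(S)-\alpha/8$, while
$f(S')\le f(S)$ by monotonicity. Together with $f-\alpha/8\le g_0\le f$, this
shows that $|f-g|\le\alpha/4$ on the sets of size $w$.
\end{proof}

\end{document}
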